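\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lo}{\mathcal{L}}

\begin{document}
\title[Non-vanishing gradient and irreducible fibres]{Polynomials with non-vanishing gradient and irreducible fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bifurcation sets of polynomials in two complex variables whose fibres are all smooth and irreducible. We show that a general polynomial of degree at least three is birationally equivalent to such a polynomial, that their singularities at infinity can be arbitrary, and that they approximate every entire function without critical points.
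\end{abstract}
\maketitle

\section{Introduction}

Let $f:\C^2\to\C$ be a non-constant polynomial. Its bifurcation set $B(f)$ is the smallest set outside which $f$ is a locally trivial $C^\infty$-fibration. It is finite, and $B(f)=C(f)\cup\Lambda(f)$, where $C(f)$ consists of the critical values and $\Lambda(f)$ of the critical values at infinity. The latter can be read from the gradient. Put
\[
\Lo_{\infty,\lambda}(f):=\inf_\Phi\frac{\deg\nabla f\circ\Phi}{\deg\Phi},
\]
where $\Phi(t)$ runs over the curves meromorphic at $t=\infty$ along which $|\Phi|\to\infty$ and $f\circ\Phi\to\lambda$, and $\deg$ is the order of growth in $t$. By a theorem of H\`a \cite{H}, proved in full by Ch\k{a}dzy\'nski and Krasi\'nski (\cite{CK}, Section 3),
\begin{equation}\label{ha}
\lambda\in\Lambda(f)\iff\Lo_{\infty,\lambda}(f)<0\iff\Lo_{\infty,\lambda}(f)<-1 .
\end{equation}

Much of the interest in $\Lambda(f)$ comes from the Jacobian conjecture in the plane. It asserts that a component $f$ of a polynomial mapping with non-zero constant Jacobian is a \emph{coordinate}, that is, a component of an automorphism; equivalently, that $\Lambda(f)=\emptyset$. The gradient of such an $f$ has no zeros, and Kaliman \cite{K} reduced the conjecture to the case where all fibres of $f$ are irreducible. These two properties force $f$ to be a coordinate if the generic fibre is rational (\cite{NN}, cf.\ \cite{R}), or if all fibres have the same genus \cite{N}. In general they do not, as Brian\c{c}on showed by an example of degree $10$.

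Following \cite{DS}, we say that $f$ is of \emph{Brian\c{c}on type} if $\nabla f$ has no zeros, $f-\lambda$ is irreducible for every $\lambda\in\C$, and $f$ is not a coordinate. Artal Bartolo, Cassou-Nogu\`es and Luengo \cite{ACL} constructed such polynomials in every degree $6n+4$, by special choices of coefficients. All computed bifurcation sets of such polynomials that we know of consist of two points. Dimca and Sticlaru \cite{DS} have recently pointed out the problem of finding numerical restrictions on this class.

Our aim is to show that polynomials of Brian\c{c}on type are abundant, and that their behaviour at infinity is restricted very little. The paper is arranged as follows.

Section 2 is auxiliary. It concerns surfaces obtained by adding one affine line to $\C^2$, and their automorphisms.

In Section 3 we solve the realization problem for the bifurcation set (Corollary \ref{Cset}):
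\begin{quote}\em
A finite set $\Lambda\subset\C$ is the bifurcation set of a polynomial of Brian\c{c}on type if and only if $\#\Lambda\geqslant2$.
\end{quote}
The polynomial is given by an explicit formula, and we compute its exponents $\Lo_{\infty,\lambda}$ for all $\lambda$ (Theorem \ref{Tset}).

Section 4 contains the main general result, Theorem \ref{Tbir}. It implies:
\begin{quote}\em
For a general polynomial $F$ of degree $d\geqslant3$ there is a birational transformation $\Theta$ of the plane such that $F\circ\Theta$ is a polynomial of Brian\c{c}on type.
\end{quote}
Thus all critical points can be moved to infinity without creating any new component of a fibre. The same method shows that in each positive genus the number of critical values at infinity is unbounded, and can grow linearly with the degree (Corollary \ref{Cgenus}).

In Section 5 we prove (Theorem \ref{Tapp}):
\begin{quote}\em
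Every entire function on $\C^2$ without critical points is a locally uniform limit of polynomials of Brian\c{c}on type. Any finite list of isolated singularities can be prescribed among their singularities at infinity.
\end{quote}
These results do not decide the Jacobian conjecture. They show how large the class left by Kaliman's reduction is.

We end with the sources of our tools. The surfaces of Section 2 are those of Danilov and Gizatullin \cite{DG}; Wright \cite{W} studied them in connection with the Jacobian conjecture. Moving finite sets by shears is the standard way of proving infinite transitivity of automorphism groups (\cite{KZ}, \cite{AFKKZ}). We prove the version we need, since it includes an approximation. The substitution used in Section 3 is the usual chart of a Danielewski surface.

\section{Auxiliary results}

Fix an integer $m\geqslant2$ and a polynomial
\[
\varphi(u)=a_ru^r+\dots+a_{m-1}u^{m-1},\qquad 1\leqslant r\leqslant m-1,\quad a_r\neq0,
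\]
and put $\psi(x):=x^m\varphi(1/x)$. Let $W$ be the smooth surface obtained from the planes $U=\C^2_{x,y}$ and $V=\C^2_{u,v}$ by gluing $\{x\ne0\}$ to $\{u\neq0\}$ according to
\begin{equation}\label{glue}
u=1/x,\qquad v=x^my-\psi(x),\qquad y=u^mv+\varphi(u).
\end{equation}
It is a bundle of affine lines over $\mathbb{P}^1$. Put
\[
E:=W\setminus U=\{u=0\},\qquad E':=W\setminus V=\{x=0\}.
\]
The functions $y$ and $v$ are regular on all of $W$, with $y=0$ on $E$ and $v=0$ on $E'$. The two charts play symmetric roles.

The mapping $(y,v):W\to\C^2$ has finite fibres. Indeed, $v$ is injective on $E$, and for fixed $y,v$ the polynomial $yx^m-\psi(x)-v$ in $x$ is non-zero. In particular, $W$ contains no complete curve. For $\eta\geqslant0$ we put
\[
Q_\eta:=\{w\in W:|y(w)|\leqslant\eta,\ |v(w)|\leqslant\eta\}.
\]

\begin{lemma}\label{Lact}
The formulas $\sigma(t,(x,y))=(x+ty^m,y)$ and $\tau(t,(u,v))=(u+tv^m,v)$ extend to regular actions $\sigma,\tau:\C\times W\to W$ of the group $(\C,+)$.
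\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\sigma$. Put $\kappa:=1+tuy^m$. Since $u$ divides $y$ in $\C[u,v]$, the polynomial $\kappa-1$ is divisible by $u^{m+1}$. In the chart $V$ the mapping $\sigma$ is given by
\[
u'=\frac u\kappa,\qquad
v'=\frac{y-\varphi(u')}{(u')^m}=\kappa^mv+u^{-m}\sum_ja_ju^j(\kappa^m-\kappa^{m-j}).
\]
So $v'$ is a polynomial in $t,u,v$, and $\sigma$ is regular on the set $\{\kappa\ne0\}$, which contains $\C\times E$. The group law holds on $U$, hence everywhere.
\end{proof}

The action $\sigma$ preserves $y$, and $\tau$ preserves $v$. Hence every polynomial $b$ in one variable defines automorphisms
\[
\sigma_b(w):=\sigma(b(y(w)),w),\qquad \tau_b(w):=\tau(b(v(w)),w)
\]
of $W$, with inverses $\sigma_{-b}$ and $\tau_{-b}$. Note that
\begin{equation}\label{graph}
\tau_b(E)=\{(u,v)\in V:u=v^mb(v)\}.
\end{equation}

The next lemma takes care of the points where both $y$ and $v$ vanish.

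\begin{lemma}\label{Lcentre}
Let $\Sigma\subset W$ be finite. After a translation of the coordinate $x$, the surface $W$ has a presentation of the form (\ref{glue}), with the same $U$ and $E$, for which $\Sigma\cap Q_0=\emptyset$.
\end{lemma}

\begin{proof}
For $c\in\C$ write
\[
(x-c)^m\varphi(1/x)=\Pi(x,c)+R(1/x,c),
\]
where $\Pi$ and $R$ are polynomials and $R(0,c)=0$. Then $\Pi(x,c)-\Pi(c,c)$ is a polynomial in $x-c$ of degree $m-r$ without constant term. Put
\begin{align*}
u_c&:=\frac1{x-c}=\frac u{1-cu},\\
v_c&:=(x-c)^my-\Pi(x,c)+\Pi(c,c)=(1-cu)^mv+R(u,c)+\Pi(c,c).
\end{align*}
These formulas show that $(u_c,v_c)$ identifies $W\setminus\{x=c\}$ with $\C^2$. We get a presentation (\ref{glue}) with $x-c$, $u_c$, $v_c$ in place of $x$, $u$, $v$.

It remains to check that at a fixed point with $y=0$ the value of $v_c$ is a non-zero polynomial in $c$, for then a general $c$ will do. The coefficient of $c^{m-r}$ in $\Pi(c,c)$ is
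\[
a_r\sum_{k=0}^{m-r}(-1)^k\binom mk=(-1)^{m-r}a_r\binom{m-1}{r-1}\neq0 .
\]
This settles the points $(0,v_0)\in E$, where $v_c=v_0+\Pi(c,c)$. At a point $(x_0,0)\in U$ we have $v_c=\Pi(c,c)-\Pi(x_0,c)$. The coefficient of $c^{m-r}$ in $\Pi(x_0,c)$ is $(-1)^{m-r}a_r\binom mr$, and $\binom mr-\binom{m-1}{r-1}=\binom{m-1}r\neq0$.
\end{proof}

We shall use the following elementary fact.
\begin{itemize}
\item[$(*)$] At finitely many distinct points $t_i$ with $|t_i|>\eta$ one can prescribe arbitrary values $\beta_i$ of a polynomial that is arbitrarily small on the disc $|t|\leqslant\eta$.
\end{itemize}
Indeed, take $\sum_i\beta_i(t/t_i)^nL_i(t)$, where the $L_i$ are the Lagrange polynomials and $n$ is large.

\begin{lemma}\label{Lsep}
Let $\eta\geqslant0$ and let $\Sigma\subset W\setminus Q_\eta$ be finite. There are polynomials $b_1,b_2$, arbitrarily small on the disc $|t|\leqslant\eta$, such that $v$ is injective and $|v|>\eta$ on the set $\sigma_{b_2}\circ\tau_{b_1}(\Sigma)$.
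\end{lemma}

\begin{proof}
We proceed in two steps.

A. We first arrange that $|y|>\eta$ on $\tau_{b_1}(\Sigma)$. A point $w\in\Sigma$ with $|v(w)|>\eta$ lies in $V$, and
\[
y(\tau(\beta,w))=(u+\beta v^m)^mv+\varphi(u+\beta v^m)
\]
tends to infinity with $\beta$. Fix $\beta$ so that its modulus exceeds $\eta$ for all these points. By $(*)$ choose $b_1$ equal to $\beta$ at their values of $v$, and small on the disc. The other points of $\Sigma$ satisfy $|y|>\eta$ already. By continuity so do their images, if $b_1$ is small enough on the disc.

B. The points $w_i=(x_i,y_i)$ of $\tau_{b_1}(\Sigma)$ now lie in $U$. Each
\[
q_i(\beta):=v(\sigma(\beta,w_i))=(x_i+\beta y_i^m)^my_i-\psi(x_i+\beta y_i^m)
\]
is a polynomial of degree $m$. If $i\neq j$ and $y_i=y_j$, then $q_i\neq q_j$, because the coefficient of $\beta^{m-1}$ in $q_i-q_j$ is $m(x_i-x_j)y_i^{1+m(m-1)}$. We go through the distinct values among the $y_i$ one at a time. For each we choose $\beta$ so large that the corresponding numbers $q_i(\beta)$ are distinct, and exceed in modulus both $\eta$ and all the numbers obtained before. Then $(*)$ gives $b_2$ taking the chosen values.
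\end{proof}

We say that a regular function $F$ on $W$ has \emph{integral fibres} if for every $\lambda\in\C$ the divisor of $F-\lambda$ is a reduced irreducible curve. This property is preserved by automorphisms of $W$.

\begin{proposition}\label{Pres}
Let $F$ be a regular function on $W$ with integral fibres, and let $f:=F|U$.
\begin{itemize}
\item[(i)] $F$ has finitely many critical points and is non-constant on $E$. The function $v$ is non-constant on each fibre of $F$.
\item[(ii)] If all critical points of $F$ lie on $E$, then $f$ is of Brian\c{c}on type.
\item[(iii)] Every critical value of $F|E$ belongs to $\Lambda(f)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A curve of critical points would be a multiple component of a fibre, so there are only finitely many critical points. If $F=\lambda$ on $E$, then $E$ is the whole fibre. The polynomial $f-\lambda$ then has no zeros, so it is constant, which is impossible. In the same way $F$ is non-constant on $E'$.

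Suppose that $v=c$ on the fibre $F=\lambda$. Since this fibre is reduced, $F-\lambda$ is a constant multiple of $v-c$ on $V$, hence on $W$. Then $\{v=0\}$ is a fibre of $F$. But it is reducible, as it contains $E'$ and a line in $V$.

(ii) The polynomial $f$ has no critical points, and its fibres are non-empty open subsets of those of $F$. So they are irreducible. By (i), $F|E$ is a non-constant polynomial, so every fibre of $F$ meets $E$. If $f$ were a coordinate, a general fibre of $F$ would be a smooth irreducible curve containing $\C$ as a proper Zariski open subset. It would be complete, and $W$ contains no complete curve.

(iii) Let $w\in E$ satisfy $F'_v(w)=0$, and put $\lambda:=F(w)$. By (i) the derivative $F'_v$ does not vanish identically on $E$. So the curve $F'_v=0$ has a branch at $w$ of the form $u=t^{-n}$, $v=v(t)$, where $n\geqslant 1$ and $v(t)$ is holomorphic at $\infty$. In the chart $U$ this is a meromorphic curve $\Phi$ with $x=t^n$ and $y\to0$. Thus $\deg\Phi=n$ and $f\circ\Phi\to\lambda$. Along $\Phi$ we have $f'_y=x^mF'_v=0$, and therefore
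\[
nt^{n-1}f'_x\circ\Phi=(f\circ\Phi)'=O(t^{-2}).
\]
Hence $\deg\nabla f\circ\Phi\leqslant-n-1$, and $\lambda\in\Lambda(f)$ by (\ref{ha}).
\end{proof}

\section{Prescribed critical values at infinity}

Let $p\in\C[s]$ be a monic polynomial of degree $d\geqslant3$ such that
\begin{equation}\label{simple}
p-\lambda\ \text{ has a simple root for every }\lambda\in\C .
\end{equation}
Denote by $C(p)$ its set of critical values, and put $P(a,x):=x^dp(a/x)$. Since $P(a,0)=a^d$, the implicit function theorem gives a unique polynomial $\alpha(x)$ of degree less than $d$ such that
\[
\alpha(0)=1,\qquad P(\alpha(x),x)\equiv1\pmod{x^d}.
\]
Therefore
\begin{equation}\label{fp}
f_p(x,y):=\frac{P(\alpha(x)+x^dy,\,x)-1}{x^d}
\end{equation}
is a polynomial. Its degree is $d^2$.

\begin{theorem}\label{Tset}
The polynomial $f=f_p$ is of Brian\c{c}on type, and $B(f)=\Lambda(f)=C(p)$. Moreover,
\begin{equation}\label{exp}
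\Lo_{\infty,\lambda}(f)=
\begin{cases}-d-1&\text{for }\lambda\in C(p),\\ 1+1/d&\text{for }\lambda\notin C(p),\end{cases}
\end{equation}
and the fibre $f^{-1}(\lambda)$ has Euler characteristic $1+d\,(1-\#p^{-1}(\lambda))$.
\end{theorem}

\begin{proof}
Put $a:=\alpha(x)+x^dy$, $s:=a/x$ and $\xi:=1/x$. The pair $(\xi,s)$ identifies $\{x\neq0\}$ with $\C^*\times\C$, and
\begin{equation}\label{sep}
f=p(s)-\xi^d\quad\text{for }x\neq0,\qquad\quad f(0,y)=\mathrm{const}+d\cdot y .
\end{equation}
The derivative with respect to $\xi$ has no zeros where $x\neq0$, and $f'_y=d$ where $x=0$. So $\nabla f$ has no zeros.

By (\ref{simple}) and Eisenstein's criterion, $\xi^d-(p(s)-\lambda)$ is irreducible. Hence $f-\lambda$ is irreducible in $\C[x,x^{-1},y]$. It is not divisible by $x$, so it is irreducible in $\C[x,y]$. By (\ref{sep}) the fibre $f^{-1}(\lambda)$ consists of one point with $x=0$ and of a $d$-sheeted unramified covering of $\C\setminus p^{-1}(\lambda)$. This gives its Euler characteristic.

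We now prove (\ref{exp}). Differentiating (\ref{sep}) we get
\begin{equation}\label{grad}
f'_y=x^{d-1}p'(s),\qquad
f'_x=\frac d{x^{d+1}}+p'(s)\,\frac{x\alpha'-d\,\alpha+(d-1)a}{x^2}.
\end{equation}
Let $\Phi=(x(t),y(t))$ be a meromorphic curve with $|\Phi|\to\infty$ and $f\circ\Phi\to\lambda$, and let $\theta:=\deg\nabla f\circ\Phi/\deg\Phi$. If $x\equiv0$, or if $x$ had a finite non-zero limit, then $y$ would be bounded by (\ref{sep}). So there are two cases.

(a) $x\to\infty$. Then $s$ tends to a root of $p-\lambda$. Hence $y=(xs-\alpha)/x^d\to0$ and $|\Phi|\asymp|x|$. By (\ref{grad}) we have $f'_x=d\,x^{-d-1}+O(x^{-2})f'_y$, so
\[
|\nabla f|\asymp\max\bigl(|x|^{-d-1},\,|x|^{d-1}|p'(s)|\bigr).
\]
Thus $\theta\geqslant-d-1$ always, and $\theta=d-1$ if $\lambda\notin C(p)$. If $\lambda=p(s_0)$ and $p'(s_0)=0$, the curve $x=t$, $s=s_0$ gives $\theta=-d-1$.

(b) $x\to0$, $x\not\equiv0$. Then $y\to\infty$. Since $P(a,x)=1+x^df\to1$, the function $a$ tends to a $d$-th root of unity $\zeta$. If $\zeta=1$, then
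\[
(d+o(1))(a-\alpha)=P(a,x)-P(\alpha,x)=O(x^d),
\]
and $y$ is bounded. So $\zeta\ne1$ and $|\Phi|\asymp|y|\asymp|x|^{-d}$. Now $p'(s)=(d\,\zeta^{-1}+o(1))x^{1-d}$, and (\ref{grad}) gives
\[
f'_y=O(1),\qquad f'_x=\bigl(d^2(1-\zeta^{-1})+o(1)\bigr)x^{-d-1}.
\]
Thus $\theta=1+1/d$. Such curves exist for every $\lambda$: solve $P(a,x)=1+\lambda x^d$ for $a$ near $(\zeta,0)$.

Since $1+1/d<d-1$, formula (\ref{exp}) follows. By (\ref{ha}) we get $B(f)=\Lambda(f)=C(p)$. This set is non-empty, so $f$ is not a coordinate.
\end{proof}

\begin{corollary}\label{Cset}
A finite set $\Lambda\subset\C$ is the bifurcation set of a polynomial of Brian\c{c}on type if and only if $\#\Lambda\geqslant2$.

More precisely, let $\lambda_1,\dots,\lambda_k$ be distinct, $k\geqslant2$, let $n_1,\dots,n_k$ be positive integers, and put $d:=1+n_1+\dots+n_k$. There is a polynomial of Brian\c{c}on type of degree $d^2$ with bifurcation set $\{\lambda_1,\dots,\lambda_k\}$, for which the Euler characteristic of the fibre jumps by $d\,n_i$ at $\lambda_i$.
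\end{corollary}

\begin{proof}
The necessity is a standard argument. Let $f$ have smooth irreducible fibres, and let $B(f)\subset\{\lambda\}$. The complement of $f^{-1}(\lambda)$ is fibred over $\C^*$, so $\chi(f^{-1}(\lambda))=\chi(\C^2)=1$. Hence $f^{-1}(\lambda)\cong\C$, and $f$ is a coordinate by the Abhyankar--Moh--Suzuki theorem (\cite{AM}, \cite{S}).

For the converse consider the $k$ cycles
\[
(1,\dots,n_1+1),\quad(n_1+1,\dots,n_1+n_2+1),\quad\dots,\quad(d-n_k,\dots,d).
\]
Their product is a $d$-cycle. By Riemann's existence theorem they are the monodromies at $\lambda_1,\dots,\lambda_k$ of a connected $d$-sheeted covering of the sphere, totally ramified over $\infty$ and unramified elsewhere. It has genus zero by the Riemann--Hurwitz formula, so it is given by a monic polynomial $p$. The polynomial $p-\lambda_i$ has one root of multiplicity $n_i+1$ and $d-n_i-1\geqslant1$ simple roots. So (\ref{simple}) holds, and Theorem \ref{Tset} applies.
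\end{proof}

\begin{example}
For $p=s^3-3s$ we have $\alpha=1+x^2$ and
\[
f_p=x^6y^3+3(1+x^2)x^3y^2+3(1+x^2+x^4)y+x^3 .
\]
Here $B(f_p)=\{-2,2\}$. The exponent $\Lo_{\infty,\lambda}(f_p)$ equals $-4$ for $\lambda=\pm2$, and $4/3$ otherwise.
\end{example}

\section{Moving critical points to infinity}

In (\ref{sep}) all critical points of $p(s)-\xi^d$ lie on the line $\xi=0$, and formula (\ref{fp}) exchanges this line for one at infinity. In general the critical points must first be brought onto a line that can be removed. We do this on the surfaces of Section 2.

\begin{theorem}\label{TW}
Let $F$ be a regular function on $W$ with integral fibres. There is a constant $c$ with the following property. For every finite set $T\subset\C$ there is an automorphism $\Theta$ of $W$ such that the polynomial $f:=(F\circ\Theta)|U$ satisfies:
\begin{itemize}
\item[(i)] $f$ is of Brian\c{c}on type,
\item[(ii)] $\Lambda(f)$ contains $T$ and all critical values of $F$,
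\item[(iii)] $\deg f\leqslant c\,(1+\#T)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{Pres}(i) the set of critical points of $F$ is finite. Apply to it Lemma \ref{Lcentre}, and then Lemma \ref{Lsep} with $\eta=0$. We get an automorphism $g$ of $W$ such that $v$ takes distinct non-zero values at the critical points $w_1,\dots,w_n$ of $F_1:=F\circ g^{-1}$. These points lie in $V$. The function $F_1$ does not depend on $T$.

By Proposition \ref{Pres}(i) the function $v$ is non-constant on each fibre of $F_1$. So for each $\lambda\in T$ we can choose a point $w_\lambda\in V$ near which the fibre $F_1=\lambda$ is the graph of a holomorphic function $u=u_\lambda(v)$. We choose these points so that $v$ takes distinct non-zero values at all the $w_i$ and $w_\lambda$.

By Hermite interpolation there is a polynomial $b$ of degree at most $n+2\#T$ such that the curve $u=v^mb(v)$ passes through all these points and is tangent to the fibre at each $w_\lambda$. Put $\Theta:=g^{-1}\circ\tau_b$, so that $F\circ\Theta=F_1\circ\tau_b$. By (\ref{graph}) all critical points of this function lie on $E$. Its restriction to $E$ is $v\mapsto F_1(v^mb(v),v)$, which has critical points at all $v(w_i)$ and $v(w_\lambda)$. Proposition \ref{Pres} now gives (i) and (ii).

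By Lemma \ref{Lact} the function $F_1(\tau(t,(x,y)))$ is regular on $\C\times U$. So it is a polynomial in $t,x,y$, and it does not depend on $T$. We obtain $f$ from it by the substitution $t=b(x^my-\psi(x))$. This gives (iii).
\end{proof}

We now prove the main theorem of this section.

\begin{theorem}\label{Tbir}
Let $F\in\C[x,y]$ have degree $d\geqslant3$. Assume that $F-\lambda$ is irreducible for every $\lambda\in\C$, and that the leading form of $F$ has a simple linear factor. Then for every finite set $T\subset\C$ there is a birational transformation $\Theta$ of the plane such that $f:=F\circ\Theta$ is a polynomial of Brian\c{c}on type and
\[
\Lambda(f)\supset C(F)\cup T .
\]
The assumptions hold for a general polynomial of degree $d$.
\end{theorem}

\begin{proof}
By Theorem \ref{TW} it suffices to extend $F$ to a regular function with integral fibres on some surface $W$.

After a linear change of coordinates the simple factor is $y$. Then $x^d$ does not occur in $F$, and the coefficient of $x^{d-1}$ is $c_1y+c_0$ with $c_1\neq0$. After a translation of $y$ we have $c_0=0$. Put $m:=d-1$. Then
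\[
\widetilde F(u,y):=u^mF(1/u,y)
\]
is a polynomial, and $\widetilde F(0,y)=c_1y$. By the implicit function theorem there is a polynomial $\varphi$ of degree less than $m$ such that $\varphi(0)=0$ and $\widetilde F(u,\varphi(u))\equiv0\pmod{u^m}$.

We claim that $\varphi\neq0$. Otherwise $F(x,0)=u^{-m}\widetilde F(u,0)$ would be a polynomial both in $x$ and in $u=1/x$. It would then be a constant $\lambda$, and $y$ would divide $F-\lambda$.

So $\varphi$ defines a surface $W$. In the chart $V$ we have
\[
F=u^{-m}\widetilde F(u,\varphi(u)+u^mv).
\]
This is a polynomial in $u,v$, equal to $\mathrm{const}+c_1v$ on $E$. Hence $F$ is regular on $W$, and $E$ is not a component of any fibre. The fibres are reduced and irreducible in $U$, so they are integral on $W$.

For the last assertion, note that products of polynomials of degrees $j$ and $d-j$, where $0<j<d$, form a set of codimension $j(d-j)\geqslant2$ among polynomials of degree $d$. So those $F$ for which some $F-\lambda$ is reducible lie in a proper algebraic subset. A general leading form has only simple factors.
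\end{proof}

\begin{remark}
The assumption on the leading form cannot simply be omitted. Let $f$ be a polynomial with all $f-\lambda$ irreducible. The ring $\C[x,y]\otimes_{\C[f]}\C(f)$ is factorial, and its group of units is $\C(f)^*$. Hence the Picard group of the complete generic fibre, a curve over $\C(f)$, is freely generated by the places at infinity. For $F=x^2+y^3$ there is one such place, of degree one. The same then holds for every polynomial $f=F\circ\Theta$ with irreducible fibres and $\Theta$ birational. A polynomial whose general fibre has one branch at infinity has $\Lambda(f)=\emptyset$ (see \cite{M}, \cite{GP}). So $f$ is not of Brian\c{c}on type.
\end{remark}

The simplest surface $W$ has $m=2$ and $\varphi(u)=u$. On it the function $z:=xy=1+uv$ is regular, and $(y,v,z)$ identifies $W$ with the quadric
\begin{equation}\label{quad}
yv=z(z-1),\qquad\text{that is,}\qquad(2z-1)^2=1+4yv .
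\end{equation}
Indeed, $U$ is identified with the complement of the line $\{y=0,\ z=1\}$ by $x=z/y=v/(z-1)$. Likewise, $V$ is identified with the complement of $\{v=0,\ z=0\}$ by $u=y/z=(z-1)/v$.

\begin{corollary}\label{Cgenus}
For every $\gamma\geqslant1$ there is a constant $c_\gamma$ with the following property. Each finite set $T\subset\C$ is contained in the bifurcation set of a polynomial of Brian\c{c}on type of degree at most $c_\gamma(1+\#T)$, whose general fibre has genus $\gamma$.
\end{corollary}

\begin{proof}
Take $F:=v+y^{2\gamma}$ on the quadric (\ref{quad}). Its fibre over $\lambda$ is the plane curve
\[
(2z-1)^2=1+4\lambda y-4y^{2\gamma+1}.
\]
The right-hand side has odd degree, so this curve is reduced and irreducible. For general $\lambda$ it has genus $\gamma$. Now apply Theorem \ref{TW}.
\end{proof}

Genus zero does not occur, by \cite{NN}. The linear rate of growth cannot be improved, since $\#\Lambda(f)<\deg f$ (see \cite{GP}).

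\section{Singularities at infinity and approximation}

In this section $W$ is the quadric (\ref{quad}). The automorphisms of Lemma \ref{Lsep} can be taken close to the identity on compact subsets of the interior of $Q_\eta$. This lets us prescribe the behaviour of a polynomial on a compact set and at infinity at the same time.

\begin{theorem}\label{Tapp}
Let $h$ be an entire function on $\C^2$ without critical points, $K\subset\C^2$ a compact set, and $\varepsilon>0$. Let $h_1,\dots,h_k$ be germs of holomorphic functions at $0\in\C^2$, each with an isolated critical point there. Then there is a polynomial $f$ of Brian\c{c}on type such that:
\begin{itemize}
\item[(i)] $|f-h|<\varepsilon$ on $K$,
\item[(ii)] under an identification $\C^2\cong W\setminus E$, the polynomial $f$ extends to a regular function on $W$, whose germs at $k$ distinct points of $E$ equal $h_1,\dots,h_k$ in suitable local holomorphic coordinates,
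\item[(iii)] $h_1(0),\dots,h_k(0)\in\Lambda(f)$.
\end{itemize}
\end{theorem}

\begin{proof}
The proof has four steps.

A. We first rescale. The mapping $\pi:=(y,v):W\to\C^2$ is a double covering branched along $1+4yv=0$. Let $\eta:=1/4$, and let $\Delta$ be the closed bidisc of radius $\eta$. Then $\pi$ is unramified on $Q_\eta=\pi^{-1}(\Delta)$. Near $\Delta$ it has the holomorphic section $\iota$ given by $2z=1-\sqrt{1+4yv}$. Since $z\neq1$ on $\iota(\Delta)$, this set lies in $U$. It is a neighbourhood of the origin of $U$.

The assertion is invariant under homotheties of $\C^2$. So we may assume that $K$ lies in the interior of $\iota(\Delta)$. The function $H:=h\circ\iota$ is holomorphic near $\Delta$ and has no critical points.

B. We construct a polynomial $G(y,v)$. Choose distinct points $q_1,\dots,q_k\in\C^2$ at which $|y|>1$ and $1+4yv\neq0$, and regard $h_i$ as a germ at $q_i$. An isolated critical point is finitely determined. So there is $N$ such that, for each $i$, any germ with the same $N$-jet as $h_i$ equals $h_i$ in suitable local coordinates. Fix a linear operator $J$ that assigns to each collection of $N$-jets at $q_1,\dots,q_k$ a polynomial with these jets. The degrees of its values are bounded by some $d_0$.

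Let $H_0$ be a Taylor polynomial of $H$ that is $C^1$-close to $H$ on $\Delta$, and put
\[
G_0:=H_0+y^nJ\bigl((y^{-n}(h_i-H_0))_{i=1}^k\bigr).
\]
This polynomial has the $N$-jet of $h_i$ at $q_i$. As $n\to\infty$, the second summand tends to zero near $\Delta$. Fix a large $n$. Then choose an integer $\ell>\max(\deg G_0,d_0)$ and put
\[
M:=y^\ell+v^{\ell+1},\qquad G:=G_0+\delta\,(M-J(M)),
\]
with $\delta\neq0$ small. The polynomial $G$ still has the prescribed jets. It is as close to $H$ on $\Delta$ as we wish in the $C^1$-norm. In particular, it has no critical points in $\Delta$.

C. We show that $F:=G\circ\pi$ has integral fibres. Give $y$ the weight $\ell+1$ and $v$ the weight $\ell$. For each $\lambda$, the form of highest weight in $G-\lambda$ is $\delta M$, since all other terms have degree less than $\ell$. This form is irreducible, so $G-\lambda$ is irreducible. Let $A:=\C[y,v]/(G-\lambda)$.

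At a place at infinity of the curve $G=\lambda$, the terms $y^\ell$ and $v^{\ell+1}$ have poles of equal order; otherwise one of them would dominate all other terms of $G-\lambda$. So the pole orders of $y$ and $v$ are $j(\ell+1)$ and $j\ell$ for a positive integer $j$. The function $v$ has degree $\deg_yG=\ell$ on the curve, so $j=1$. Hence $1+4yv$ has a pole of odd order $2\ell+1$, and it is not a square in the field of fractions of $A$.

By (\ref{quad}) the ring of the fibre $F=\lambda$ is $A[z]/((2z-1)^2-1-4yv)$. It is free over $A$, and it becomes a field over the field of fractions of $A$. So it is a domain.

D. Finally we move the critical points. The function $F$ is close to $h$ on $\iota(\Delta)$. Its set $\Sigma$ of critical points is finite by Proposition \ref{Pres}(i), and disjoint from $Q_\eta$ by steps A and B. At a point of $\Sigma$ over $q_i$, the germ of $F$ equals $h_i$ in suitable coordinates.

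Take $b_1,b_2$ from Lemma \ref{Lsep} and put $g:=\sigma_{b_2}\circ\tau_{b_1}$. On $g(\Sigma)$ the function $v$ is injective and $|v|>\eta$. By $(*)$ there is a polynomial $b_3$, arbitrarily small on the disc $|t|\leqslant\eta$, such that the curve $u=v^2b_3(v)$ contains $g(\Sigma)$. Put
\[
\Theta:=g^{-1}\circ\tau_{b_3}=\tau_{-b_1}\circ\sigma_{-b_2}\circ\tau_{b_3},\qquad f:=(F\circ\Theta)|U .
\]
By (\ref{graph}) we have $\Theta^{-1}(\Sigma)\subset E$. This gives (ii). By Proposition \ref{Pres}, the polynomial $f$ is of Brian\c{c}on type and (iii) holds.

The set $K$ has a compact neighbourhood inside the interior of $\iota(\Delta)\subset Q_\eta$. On this neighbourhood each of the three factors of $\Theta$ tends uniformly to the identity as the $b_i$ tend to zero on the disc $|t|\leqslant\eta$. So we can make $f$ arbitrarily close to $F$ on $K$, which gives (i).
\end{proof}

In Corollary \ref{Cset} the bifurcation set is prescribed exactly, but the genus grows with its size. In Corollary \ref{Cgenus} the genus is fixed, but further critical values at infinity appear. This suggests the first of two questions.

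\begin{problem}
For a given $\gamma\geqslant1$, which finite sets are the bifurcation sets of polynomials of Brian\c{c}on type whose general fibre has genus $\gamma$?
\end{problem}

\begin{problem}
Which polynomials with irreducible fibres, beyond those of Theorem \ref{Tbir}, are birationally equivalent to a polynomial of Brian\c{c}on type?
\end{problem}

\end{document}
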